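\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{frontmatter}

\title{Every totally real algebraic integer is an eigenvalue of a small tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salez proved that each totally real algebraic integer $\lambda$ belongs to the spectrum of a finite tree. We study how large the tree has to be. Let $n$ be the degree of $\lambda^2$, and let $R$ and $r$ be the largest and smallest absolute values of the conjugates of $\lambda\neq0$. At least $\max\{\Tr(\lambda^2),2/r\}$ vertices are needed, and we show that $\frac32\Tr(\lambda^2)+(2n\log_2 2R)^{O(1)}(R+1/r)$ vertices suffice. The constant $\frac32$ is optimal. This determines the minimum size up to a polynomial for every $\lambda$, and up to a polylogarithmic factor when the degree is bounded. The proof is elementary.
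\end{abstract}

\end{frontmatter}

\section{Introduction}

An algebraic integer is \emph{totally real} if all its conjugates are real. The eigenvalues of the adjacency matrix of a finite graph have this property. Hoffman \cite{hoffman} conjectured that there is no other constraint, and Estes \cite{estes} proved it; see also \cite{bass}. Salez \cite{salez} then showed that trees already produce all totally real algebraic integers, and Li, So and Gutman \cite{lsg} deduced that finitely many eigenvalues can be prescribed at once.

The least number of vertices of a tree with eigenvalue $\lambda$ is called the \emph{tree-complexity} $\tau(\lambda)$ in \cite{atoms}, where it is used to locate the spectral atoms of unimodular random trees. In this language, the main theorem of \cite{salez} says that $\tau(\lambda)<\infty$. No estimate is given there, and we know of no later general upper bound. We prove one that nearly matches the elementary lower bounds.

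Let $\lambda\neq0$ be a totally real algebraic integer. Let $\zeta_1,\ldots,\zeta_n>0$ be the conjugates of $\zeta:=\lambda^2$, and put
\[
\Tr(\lambda^2)=\zeta_1+\cdots+\zeta_n,\qquad R=\max_i\sqrt{\zeta_i},\qquad r=\min_i\sqrt{\zeta_i}.
\]

\begin{thm}\label{th}
There is an absolute constant $C$ such that every totally real algebraic integer $\lambda\neq0$ satisfies
\[
\max\Big\{\Tr(\lambda^2)+1,\frac2r\Big\}\ \le\ \tau(\lambda)\ \le\ \frac32\Tr(\lambda^2)+(2n\log_2 2R)^{C}\Big(R+\frac1r\Big).
\]
The constant $\frac32$ cannot be lowered, whatever the value of $C$.
\end{thm}

Since $\zeta_1\cdots\zeta_n\geq1$, we have $n\le\Tr(\lambda^2)$, and of course $R^2\le\Tr(\lambda^2)\le nR^2$. The theorem therefore has the following consequences.
\begin{itemize}
\item Uniformly in $\lambda$, we have $\tau(\lambda)=(\Tr(\lambda^2)+1/r)^{\Theta(1)}$. Only a large degree, a large conjugate or a conjugate near $0$ can force the tree to be large. In particular, conjugates that are exponentially close to each other do not.
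\item For fixed $n$ and $R\to\infty$, we have $\tau(\lambda)=(R^2+1/r)^{1+o(1)}$.
\item If moreover $r\geq R^{-2+\varepsilon}$ for a fixed $\varepsilon>0$, then $1\le\tau(\lambda)/\Tr(\lambda^2)\le\frac32+o(1)$.
\end{itemize}
We do not optimize $C$, and we do not know whether the logarithmic factor in front of $1/r$ is needed.

We start from the same recursion as \cite{salez}, and we share with that paper the use of partial fractions, but we do not use its theorem. The bound $2/r$ is in the spirit of Godsil's work \cite{godsil} on the least positive eigenvalue of a tree with a perfect matching. Small gadgets that approximate a real number with exponential precision, as in Step 4 below, are familiar from hardness proofs for the matching polynomial \cite{bggs}. Here we need an exact value, at all conjugates simultaneously.

\section{Outline of the proof}

For a tree $T$ with root $o$ and adjacency matrix $\mathsf A$, let
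\[
g_T(x)=\big((x-\mathsf A^2)^{-1}\big)_{oo}=\int\frac{\nu_T(dt)}{x-t}.
\]
Here $\nu_T$ is a probability measure on the squared eigenvalues of $T$. Since $T$ is bipartite, $\mu g_T(\mu^2)=((\mu-\mathsf A)^{-1})_{oo}$. A \emph{forest} $F$ is a finite multiset of rooted trees, its \emph{size} is its number of vertices, and $g_F=\sum_{T\in F}g_T$. Besides taking unions, we use two operations.

\emph{Adding a root.} If $T$ is obtained by joining a new root to the roots of $F$, then the Schur complement formula gives the recursion of \cite{salez}:
\begin{equation}\label{rec}
g_T(x)=\frac{1}{x(1-g_F(x))}.
\end{equation}

\emph{Shifting by $k$.} Attach $k$ leaves to each vertex at even distance from the root. This adds $k$ times the identity to the block of $\mathsf A^2$ indexed by those vertices, so it turns $g_T(x)$ into $g_T(x-k)$. The size is multiplied by at most $k+1$.

We call $g_F(\zeta)$ the \emph{value} of $F$, when it is finite. By (\ref{rec}), adding a root to a forest of value $1$ creates a pole at $\zeta$, hence the eigenvalues $\pm\lambda$. Our task is to find a small forest of value $1$.

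Embed $\Q(\zeta)$ in $\R^n$ by $\zeta\mapsto(\zeta_1,\ldots,\zeta_n)$. Operations in $\R^n$ are coordinatewise, and $|v|=\max_i|v_i|$. Let $\cO=\Z[\zeta]$, and define the \emph{height} of $\alpha\in\Q(\zeta)$ by
\[
\hgt(\alpha)=\min\big\{\log_2\max(d,|d\alpha|)\colon d\in\Z,\ d\geq1,\ d\alpha\in\cO\big\}.
\]
Our parameters are
\[
L=L_0+\lceil n\log_2 2R\rceil,\qquad h=L^3,\qquad N=L^{16},\qquad \delta=2^{-L^5}.
\]
Thus $n\le L$ and $R^n\le2^L$. All implied constants are absolute. The absolute integer $L_0$ is chosen last, so we may always assume that $L$ is large. A number is \emph{moderate} if its absolute value is at most $L^{O(1)}$. We shall work with a translate $\xi=\zeta-k$, where $k$ is a positive integer such that
\begin{equation}\label{far}
N^4\le|\xi_i|\le 8^L\qquad(1\le i\le n).
\end{equation}

The first half of the proof is arithmetic. It produces exactly all numbers of reasonable height in some tiny ball.

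\begin{prop}\label{ball}
There are a moderate $k$ satisfying (\ref{far}) and a point $c\in\R^n$, with $|c_i|\le L^{O(1)}/|\xi_i|$ for all $i$, such that the following holds. If $\alpha\in\Q(\zeta)$, $|\alpha-c|\le\delta$ and $\hgt(\alpha)\le N$, then $\alpha=g_F(\xi)$ for a forest $F$ of moderate size.
\end{prop}

After shifting by $k$, each such $\alpha$ is the value of a forest of moderate size. The second half is an approximation argument, which brings us into this ball.

\begin{prop}\label{approx}
With $c$ as above, there is a forest of size at most $\frac32\Tr(\lambda^2)+L^{O(1)}(R+1/r)$ whose value $\beta$ satisfies $|1-\beta-c|\le\delta$ and $\hgt(1-\beta)\le N$.
\end{prop}

Apply Proposition \ref{ball} to $\alpha=1-\beta$. The union of the two forests has value $1$. As $L\le(2n\log_2 2R)^{O(1)}$, this proves the upper bound in Theorem \ref{th}. Section \ref{prelim} collects the algebraic tools, Section \ref{proof} proves the two propositions, and Section \ref{lower} proves the lower bounds.

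\section{Algebraic preliminaries}\label{prelim}

Write $\|f\|=\max_{[0,4]}|f|$. With $\mu=z+z^{-1}$ and $x=\mu^2$, we use the Chebyshev polynomials
\[
U_j=\frac{z^j-z^{-j}}{z-z^{-1}},\qquad V_j=z^j+z^{-j},\qquad S_j(x)=U_j^2,\qquad D(x)=\mu U_{2N}=\mu U_NV_N.
\]
For $j\geq1$, the polynomial $S_j\in\Z[x]$ is monic of degree $j-1$, and $\|S_j\|=j^2$. The polynomial $D\in\Z[x]$ is monic of degree $N$, has its roots in $[0,4]$, and satisfies $\|D\|=D(4)=4N$ and $D^2=xS_{2N}$. The recurrence $U_{j+1}=\mu U_j-U_{j-1}$ shows that $|S_j(x)|$ increases with $j$ when $|x|\geq4$, and that
\begin{equation}\label{ratio}
a/4\le S_{j+1}(a)/S_j(a)\le a\qquad(a\geq4,\ j\geq1).
\end{equation}
Until Step 3 of Section \ref{proof}, $k$ is any positive integer satisfying (\ref{far}). Let $P$ be the minimal polynomial of $\xi$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] We have $\hgt(\alpha\pm\beta)\le\hgt(\alpha)+\hgt(\beta)+1$, $\hgt(\alpha\beta)\le\hgt(\alpha)+\hgt(\beta)$, and $\hgt(1/\alpha)\le n\hgt(\alpha)$ for $\alpha\ne0$.
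\item[(b)] Every point of $\R^n$ lies within $8^L$ of $\cO$.
\item[(c)] A real polynomial $A$ of degree less than $m$ is a combination of $S_1,\ldots,S_m$ with coefficients bounded by $4\|A\|$. They are integers if $A\in\Z[x]$.
\item[(d)] Every $v\in\R^n$ equals $A(\xi)/D(\xi)$ for a real polynomial $A$ with $\deg A<N-4h$ and $\|A\|\le2^{O(L^4)}|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two bounds are immediate. If $u=d\alpha\in\cO$ has norm $q=u_1\cdots u_n$, then $q/u\in\cO$ by the Cayley--Hamilton theorem. So $q/\alpha=dq/u\in\cO$, and both $|q|$ and $|dq/u|$ are at most $\max(d,|u|)^n$.

(b) Round the coordinates in the basis $1,\zeta,\ldots,\zeta^{n-1}$. The error is at most $nR^{2n}\le8^L$.

(c) At $x=2+2\cos t$ we have $S_1=1$ and $S_{j+1}-2S_j+S_{j-1}=2\cos jt$ for $j\geq1$, where $S_0=0$. The Fourier coefficients of $A(2+2\cos t)$ are bounded by $\|A\|$, which gives the estimate. Integrality holds because the $S_j$ are monic.

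(d) Take $A=S_{N-5h}A^*$, where $A^*$ is the Lagrange polynomial of degree less than $n$ with $A^*(\xi)=vD(\xi)/S_{N-5h}(\xi)$. The numbers $|P'(\xi_i)|$ are at most $R^{2n}$ and their product is a positive integer, so each is at least $R^{-2n^2}$. Hence $\|A^*\|\le2^{O(L^2)}|A^*(\xi)|$. At $x=\xi_i$ we may take $2\le|z|\le8^L$, and then $|U_j|$ is within a factor $2$ of $|z|^{j-1}$. Thus $|D(\xi)/S_{N-5h}(\xi)|\le2^{O(hL)}$.
\end{proof}

For a positive integer $s$, put $a_i=s(N+i)$ and
\[
I_s=\{a_0,\ldots,a_h\},\qquad \cL_s=\Z[x]+\sum_{a\in I_s}\frac{4N}{x-a}\,\Z.
\]
Note that $\cL_s$ is stable under multiplication by $\Z[x]$. With $\Pi_j=\prod_{i=0}^j(x-a_i)$, we have
\begin{equation}\label{diff}
\frac{j!\,s^j}{\Pi_j(x)}=\sum_{i=0}^j\binom ji\frac{(-1)^{j-i}}{x-a_i}.
\end{equation}
For $j=h$, this function has integer residues, yet it is exponentially small on $[0,4]$. This allows us to turn real coefficients into small integers without changing the value at $\xi$.

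\begin{lemma}[Rounding]\label{round}
Let $N\le M<2N$ and $H\geq1$, and assume that no $\xi_i$ lies in $I_s$. Let $f=\sum_{a\in I_s}A_a/(x-a)$, where the $A_a$ are real polynomials with $\deg A_a\le M$ and $\|A_a\|\le H$. Suppose that
\begin{enumerate}
\item[(i)] the polynomial part of $f$ has integer coefficients in all degrees $\geq M-3h$;
\item[(ii)] $f(\xi)=f_0(\xi)$ in $\R^n$, for some $f_0\in\cL_s$.
\end{enumerate}
Then there are $B,B_a\in\Z[x]$ of norm at most $(sN)^{O(1)}H$, with $\deg B<M$ and $\deg B_a\le M$, such that
\[
f(\xi)=B(\xi)+4N\sum_{a\in I_s}\frac{B_a(\xi)}{\xi-a}.
\]
\end{lemma}

\begin{proof}
Let $\omega=h!s^h/\Pi_h$. Its residues are integers bounded by $2^h$, and $\|\omega\|\le(2h/N)^h\le2^{-h}$.

Since $P$ is monic, (i) allows us to add an element of $P\Z[x]$ to $f_0$ so that $f_0-f=O(x^{M-3h-1})$ at infinity. The polynomial $(f_0-f)\Pi_h$ vanishes at every $\xi_i$. Hence $f_0-f=4NPW\omega$ for a real polynomial $W$ with $\deg(PW)\le M-2h$. Rounding the coordinates of $W$ in the basis $(S_j)$, write $W=W_0+E$ with $W_0\in\Z[x]$, $\deg E\le\deg W$ and $\|E\|\le8N^3$. Consider
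\[
f_1:=f_0-4NPW_0\,\omega=f+4NPE\,\omega.
\]
The first expression shows that $f_1\in\cL_s$ and $f_1(\xi)=f(\xi)$. We use the second one for estimates. It gives $f_1=O(x^{M-1})$ at infinity. Also $\|4NPE\|\le2^{O(L^2)}\le2^h$, so $\|f_1\|\le(h+1)H+1$. By Lemma \ref{basic}(c) and (\ref{ratio}), the residue $4N\rho_a$ of $f_1$ at $a$ satisfies
\[
|4N\rho_a|\le8NH\,S_{M+1}(a)+2^{2h}\cdot8N\,S_{M+1-2h}(a)\le16NH\,S_{M+1}(a).
\]
Expand the integer $\rho_a$ greedily as $\sum_{j=1}^{M+1}m_jS_j(a)$. Since $S_1=1$, this is possible with integers $m_j$, and (\ref{ratio}) gives $|m_j|\le\max(a,4H)$. Put $B_a=\sum_jm_jS_j$. Then $B:=f_1-4N\sum_aB_a/(x-a)$ lies in $\cL_s$ and has no finite pole. So $B\in\Z[x]$, and its degree and norm are as claimed.
\end{proof}

\section{Proof of the upper bound}\label{proof}

We need one more operation, which is \emph{moving the root}. Suppose that one branch at the root of $T$ is a path on $m-1$ vertices, attached by an end. Number its vertices $1,\ldots,m-1$ from the free end, and give the number $m$ to the root. The resolvent of this path has entries $U_iU_{m-j}/U_m$ for $i\le j$. By the Schur complement formula, the tree $T$ rooted at $j$ has the function
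\begin{equation}\label{reroot}
g_{T,j}=\frac{U_jU_{m-j}}{\mu U_m}+\frac{S_j}{S_m}\,g_T\qquad(1\le j\le m).
\end{equation}
This is where the multipliers $S_j$ will come from.

\section*{Step 1: three kinds of trees}

Take $s=2N^2$ and $I=I_s$. The elements of $I$ are even and at most $4N^3$.

First, the star with $a$ leaves, rooted at its centre, has the function $1/(x-a)$.

Second, the path on $2N-1$ vertices, rooted at its $j$th vertex, has the function
\begin{equation}\label{path}
p_j=\frac{U_jU_{2N-j}}{D}=\frac{S_N-S_{|N-j|}}{D}.
\end{equation}
We also set $p_{2N}=0$, which corresponds to the empty forest.

Third, let $Q$ be the path $1,\ldots,N-1$ rooted at $N-1$, and obtain $\tilde Q$ from $Q$ by attaching two leaves to each end. Then $\mu g_Q=U_{N-1}/U_N$. On $\tilde Q$, consider the vector equal to $V_j$ at the vertex $j$ and to $V_j/\mu$ at any leaf attached to $j$. Its image under $\mu-\mathsf A$ vanishes except at the root, where it equals $V_N-2V_{N-1}/\mu=(x-4)U_N/\mu$. Therefore $\mu g_{\tilde Q}=\mu V_{N-1}/((x-4)U_N)$, and
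\[
\mu-2\mu g_Q=\frac{V_N}{U_N},\qquad \mu(g_Q+g_{\tilde Q})=\frac{2}{x-4}\cdot\frac{V_N}{U_N}.
\]
For even $a\geq4$, let $Z_a$ be obtained by adding a root to $a/2$ copies of $Q$ and $a/2-2$ copies of $\tilde Q$. By (\ref{rec}),
\[
\mu g_{Z_a}=\frac{U_N}{V_N}\cdot\frac{x-4}{x-a}.
\]
Now $Z_4$ is the path on $2N-1$ vertices. Applying (\ref{reroot}) to $Z_a$ and to $Z_4$ and subtracting, we obtain
\begin{equation}\label{spider}
g_{Z_a,j}=p_j+\frac{(a-4)S_j}{(x-a)D}\qquad(1\le j\le N).
\end{equation}

Let $\cT$ consist of these stars, paths and re-rooted trees $Z_a$, for $a\in I$ and $1\le j\le N$. It has at most $N^2/3$ members, each of moderate size. For $T\in\cT$, we can write
\begin{equation}\label{shape}
g_T=\frac{A_T}{(x-a)D},
\end{equation}
where $a\in I$ and $A_T\in\Z[x]$ is monic of degree $N$ and of moderate norm. There is a converse.

\begin{lemma}\label{span}
If $a\in I$ and $A$ is a real polynomial of degree at most $N$, then $\frac{4NA}{(x-a)D}$ is a combination of the $g_T$, $T\in\cT$, with coefficients bounded by $N^{O(1)}\|A\|$. They can be taken to be integers if $A\in\Z[x]$.
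\end{lemma}

\begin{proof}
Since $D(4)=4N$, we have $4NA-A(4)D=(x-4)A^*$ with $\deg A^*<N$. The norm of $A^*$ is at most that of the derivative of the left-hand side, so Markov's inequality gives $\|A^*\|\le4N^3\|A\|$. Moreover
\[
\frac{4NA}{(x-a)D}=\frac{A(4)}{x-a}+\frac{A^*}{D}+\frac{(a-4)A^*}{(x-a)D}.
\]
Expand $A^*$ by Lemma \ref{basic}(c), and use (\ref{path}) and (\ref{spider}).
\end{proof}

\section*{Step 2: creating a prescribed denominator}

We first construct a convex combination
\begin{equation}\label{sigma}
\sigma=\sum_{T\in\cT}w_Tg_T\qquad\text{with}\qquad w_T\geq N^{-2}\quad\text{and}\quad D\Pi_h\sigma\in\Z[x].
\end{equation}
Start from equal weights, which are at least $3N^{-2}$. Then $D\Pi_h\sigma$ is a real monic polynomial of degree $N+h$. The polynomials $S_j$ $(1\le j\le N)$ and $D\Pi_h/\Pi_j$ $(1\le j\le h)$ form a $\Z$-basis of the integer polynomials of smaller degree. So we can make $D\Pi_h\sigma$ integral by adding to $\sigma$ a combination of the functions $S_j/(D\Pi_h)$ and $1/\Pi_j$, with coefficients in $[-1,1]$. By (\ref{diff}) and Lemma \ref{span}, and using only stars for $1/\Pi_j$, this changes each weight by at most
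\[
N^{O(1)}(2/s)^h+\sum_{j\geq1}\frac{(2/s)^j}{j!}\le2N^{-2}.
\]
The weights still add up to $1$, because $\sigma\sim1/x$ at infinity. This proves (\ref{sigma}). All the $g_T$ have their poles in $[0,4N^3]$, so (\ref{far}) gives
\begin{equation}\label{sigmasize}
1/2\le\xi_i\sigma(\xi_i)\le2\qquad(1\le i\le n).
\end{equation}

Now fix an integer $1\le d\le2^N$. Since $|D(\xi_i)|\geq N^{3N}$, Lemma \ref{basic}(b) provides $G\in\Q(\zeta)$ such that
\begin{equation}\label{G}
D(\xi)G\in d\,\cO\qquad\text{and}\qquad|G-\sigma(\xi)|\le2^{-N}.
\end{equation}
In particular $G\neq0$ and $|G|\le1$.

\begin{lemma}\label{pencil}
There is an absolute positive integer $C_1$ with the following property. For each integer $b$ with $N^{C_1}\le b\le8^L$, there is a forest $F_b$ of size at most $N^{O(1)}b$ which contains every member of $\cT$ and satisfies
\[
1-g_{F_b}(\xi)=(\xi-b)G.
\]
\end{lemma}

\begin{proof}
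By Lemma \ref{basic}(d), we have $(b-\xi)(G-\sigma(\xi))=A(\xi)/D(\xi)$ with $\deg A<N-4h$ and $\|A\|\le1$. Choose $n_T\in4N\Z$ with $|n_T-bw_T|\le4N$, and let
\begin{align*}
f&:=D-(x-b)D\sigma-\sum_Tn_TDg_T+A\\
&\phantom{:}=\sum_Tw_TD\cdot(1-xg_T)+\sum_T(bw_T-n_T)Dg_T+A.
\end{align*}
By the second line and (\ref{shape}), $f$ has the form required in Lemma \ref{round}, with $M=N$ and a moderate $H$ independent of $b$. Condition (i) follows from the first line and (\ref{sigma}). Condition (ii) holds because
\[
f(\xi)=D(\xi)-(\xi-b)D(\xi)G-\sum_Tn_T(Dg_T)(\xi),
\]
where the first two terms lie in $\cO$ and $n_TDg_T\in\cL_s$. Lemmas \ref{round} and \ref{span} now express $f(\xi)/D(\xi)$ as a combination of the $g_T(\xi)$ with moderate integer coefficients. Hence
\[
1-(\xi-b)G=\sum_Tm_Tg_T(\xi),\qquad m_T\in\Z,\quad|m_T-bw_T|\le N^{O(1)}.
\]
As $w_T\geq N^{-2}$, all the $m_T$ are positive if $C_1$ is large enough.
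\end{proof}

\section*{Step 3: proof of Proposition \ref{ball}}

The constant $C_1$ does not depend on $k$, which we now choose. Each $\zeta_i$ is at distance less than $N^{C_1+4}$ from at most one of the numbers $2jN^{C_1+4}$, $1\le j\le n+1$. So one of these numbers is a moderate $k$ with $|\xi_i|\geq N^{C_1+4}$ for all $i$, and it satisfies (\ref{far}).

Let $s'=N^{C_1}$. In this step, sums run over $b\in I_{s'}$ and $1\le j\le2N$. For a moderate positive multiple $K$ of $4N$, to be specified below, define
\[
c=K\sum_{b,j}\left(2p_j(\xi)+\frac{S_j(\xi)}{D(\xi)^2\,(\xi-b)\,\sigma(\xi)}\right).
\]
We have $|p_j(\xi_i)|\le2/|\xi_i|$, $|S_j(\xi_i)|\le D(\xi_i)^2/|\xi_i|$ and $|\xi_i-b|\geq|\xi_i|/2$. With (\ref{sigmasize}), these give $|c_i|\le L^{O(1)}/|\xi_i|$.

Let $\alpha$ be as in the proposition. Choose $d\le2^N$ with $d\alpha\in\cO$, and then $G$ as in (\ref{G}). Define $c'$ like $c$, with $G$ in place of $\sigma(\xi)$. The same estimates give $|c-c'|\le2^{O(L)-N}\le\delta$, so $|\alpha-c'|\le2\delta$. By Lemma \ref{basic}(d), we can write $G\cdot(\alpha-c')=A(\xi)/D(\xi)$ with $\deg A<N-4h$ and $\|A\|\le1$.

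Apply Lemma \ref{round} to the polynomial $f=AD$, with $s'$ in place of $s$ and $M=2N-1$. It has the required form, since $f=(x-b)f/(x-b)$. Condition (i) holds because $\deg f<M-3h$. For (ii), note that
\[
f(\xi)=D(\xi)^2G\alpha-2K\sum_{b,j}D(\xi)^2G\,p_j(\xi)-K\sum_{b,j}\frac{S_j(\xi)}{\xi-b}.
\]
The first two terms lie in $\cO$ by (\ref{G}) and (\ref{path}), and $KS_j/(x-b)\in\cL_{s'}$. In the conclusion of the lemma, write $B=(x-b)B/(x-b)$ for one $b$, and expand all numerators by Lemma \ref{basic}(c). We obtain
\[
\alpha-c'=\sum_{b,j}m_{b,j}\,e_{b,j},\qquad\text{where}\quad e_{b,j}=\frac{S_j(\xi)}{D(\xi)^2\,(\xi-b)\,G}.
\]
The integers $m_{b,j}$ have a moderate bound which depends on neither $\alpha$ nor $K$. We fix $K$ above this bound. Then
\begin{equation}\label{alpha}
\alpha=\sum_{b,j}\Big((K+m_{b,j})\big(p_j(\xi)+e_{b,j}\big)+(K-m_{b,j})\,p_j(\xi)\Big)
\end{equation}
has moderate non-negative integer coefficients.

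Finally, let $Y_b$ be obtained by adding a root to $F_b$, so that $g_{Y_b}(\xi)=1/(\xi(\xi-b)G)$. The forest $F_b$ contains the path on $2N-1$ vertices rooted at an end. So (\ref{reroot}) applies with $m=2N$, and gives $g_{Y_b,j}(\xi)=p_j(\xi)+e_{b,j}$. Thus (\ref{alpha}) describes the required forest. \qed

\section*{Step 4: controlling one conjugate}

From now on $k$ and $c$ are fixed. Let
\[
\Psi(y)=\frac1{\xi(1-y)}.
\]
The iterate $\Psi^j$ is a M\"obius map whose matrix has entries in $\cO$, bounded by $(2\cdot8^L)^j$. When $\Psi^j(y)$ is finite, Lemma \ref{basic}(a) therefore gives
\begin{equation}\label{htpsi}
\hgt(\Psi^j(y))=O\big(jL^2+L\hgt(y)\big).
\end{equation}
In the $i$th coordinate, $\Psi$ has two real fixed points $\gamma_i$ and $\gamma_i'=1-\gamma_i$, with $|\gamma_i|\le2/|\xi_i|$. The first is attracting and the second is repelling. We aim at the repelling one.

\begin{lemma}\label{one}
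For each $i$, there is a forest of size at most $\frac32\zeta_i+L^{O(1)}(\zeta_i^{1/2}+\zeta_i^{-1/2})$ whose value $\beta$ satisfies $|\beta_i+c_i-\gamma_i'|\le\delta/4$ and $\hgt(\beta)=O(L^{13})$.
\end{lemma}

\begin{proof}
Put $X=|\xi_i|$. The target for $\beta_i$ is $y=\gamma_i'-c_i$, and $|y-1|\le L^{O(1)}/X$. Note that a function in $\Q(x)$ which is finite at one conjugate is finite at all of them.

\emph{Fine adjustment.} Let $t\le\sqrt X$ be one of $1,2,4,\ldots$. Compare the forest made of a vertex and a star with $2t$ leaves to the forest made of two stars with $t$ leaves. At $\xi$, their functions differ by
\[
\frac1\xi+\frac1{\xi-2t}-\frac2{\xi-t}=\frac{2t^2}{\xi(\xi-t)(\xi-2t)}.
\]
Add $j$ successive roots to both forests, where $0\le j\le L^5$, and then shift by $k$. Each new root applies $\Psi$. The $i$th coordinates remain $O(1/X)$, so each application multiplies their difference by $(1+O(1/X))/\xi_i$. Since $j\le X$, we obtain a pair of forests whose values have $i$th coordinates $O(1/X)$, with a gap $\Theta(t^2X^{-3-j})$ between them. There are $O(L^6)$ such pairs. Each forest has size at most $L^{O(1)}\sqrt X$, and its value has height $O(L^7)$ by (\ref{htpsi}).

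List the gaps in decreasing order. The first is $\Theta(X^{-2})$, the last is below $\delta/4$, and consecutive ratios are bounded by an absolute constant. Let $B$ be a moderate integer above this constant, and take $B$ forests from each pair, in any proportions. By greedy expansion, the $i$th coordinate of the total value can be brought within $\delta/4$ of any point of an interval $[w,w']$, where
\[
w'-w=\Theta(B/X^2),\qquad|w|\le BL^{O(1)}/X.
\]
The total size is at most $L^{O(1)}\sqrt X\le L^{O(1)}(1+\sqrt{\zeta_i})$, and the total value has height $O(L^{13})$. It remains to find a further forest, of the size and height allowed in the statement, whose value has its $i$th coordinate in $[y-w',y-w]$.

\emph{Large conjugates.} Suppose that $\zeta_i\geq x_0$, for a sufficiently large moderate threshold $x_0\geq2k$. Then $\zeta_i/2\le X\le\zeta_i$. Take $B=O(1)$ such that $w'-w\geq8/\zeta_i^2$. The number $Y=\zeta_i(y-w)$ differs from $\zeta_i$ by a moderate amount, bounded independently of $x_0$, so $Y\geq1$. Let $t<\zeta_i$ be the largest integer with
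\[
\frac{\zeta_i}{\zeta_i-t}\le Y-\lfloor Y\rfloor+1.
\]
Then $0\le t\le\zeta_i/2$. Take $\lfloor Y\rfloor-1$ isolated vertices and a star with $t$ leaves. The $i$th coordinate of their value is at most $y-w$, and falls short of it by at most $1/((\zeta_i-t)(\zeta_i-t-1))\le8/\zeta_i^2$. The size is at most $\frac32\zeta_i+L^{O(1)}$ and the height is $O(L^2)$.

\emph{Other conjugates.} If $\zeta_i<x_0$, then $X$ is moderate, and we choose a moderate $B$ with $w'-w\geq1$. The star with $\lceil\zeta_i\rceil+1$ leaves has a value with $i$th coordinate in $[-1,-\frac12]$. It is thus enough to find a forest of size at most $L^{O(1)}(1+\zeta_i^{-1/2})$ whose value $u$ satisfies
\begin{equation}\label{plus}
1/2\le u_i\le L^{O(1)},\qquad\hgt(u)=O(L^6).
\end{equation}
Indeed, a moderate number of copies of this forest exceeds $y-w$, and a moderate number of stars then brings us into $[y-w-1,y-w]$. If $\zeta_i\geq1$, then $\lceil\zeta_i\rceil$ isolated vertices satisfy (\ref{plus}).

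Suppose now that $\zeta_i<1$. We grow a long path, using Proposition \ref{ball} at each stage to keep the height from growing. Start from a single vertex, with value $u=1/\zeta$, and note that $|1/\zeta|\le R^{2n}\le4^L$. We maintain the conditions
\[
u_i\geq1/2,\qquad|u|\le\delta^{-2},\qquad\hgt(u)=O(L^6).
\]
As long as $u_i>|c|+3$, proceed as follows. By Lemma \ref{basic}(b), there is $\alpha\in\delta^2\cO$ with
\[
|\alpha-u-c|\le\delta\qquad\text{and}\qquad|1-\alpha_j-1/\zeta_j|\geq\delta/4\quad\text{for all }j.
\]
Then $\hgt(\alpha)=O(L^5)$. Proposition \ref{ball} applies to $\alpha-u$, so we can change the value from $u$ to $\alpha$ by adding a forest of moderate size. Adding two successive roots yields the value
\[
u'=\frac{1-\alpha}{\zeta(1-\alpha)-1}=\frac1\zeta+\frac1{\zeta^2(1-\alpha-1/\zeta)}.
\]
Thus $|u'|\le\delta^{-2}$ and $\hgt(u')=O(L^6)$, with a constant that does not depend on the stage. Since $\xi_i<0$, every forest $F$ has $g_F(\xi_i)\le0$. Hence $2\le\alpha_i\le u_i$. From $1/u_i'=\zeta_i+1/(\alpha_i-1)$ we get
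\[
1/2\le u_i'\le u_i-1\qquad\text{and}\qquad1/u_i'\geq1/u_i+\zeta_i.
\]
By the second property, $u_i\le\zeta_i^{-1/2}$ after $\lceil\zeta_i^{-1/2}\rceil$ stages. By the first, the process stops within as many further stages. The final tree satisfies (\ref{plus}).
\end{proof}

\section*{Step 5: proof of Proposition \ref{approx}}

We now combine the conjugates. A high iterate of $\Psi$ sends a coordinate close to $\gamma_j$, unless it starts extremely close to $\gamma_j'$. This lets us act on one coordinate at a time.

Let $\ell=4L^5$ and $\phi_j(y)=(y-\gamma_j')/(y-\gamma_j)$. In the $j$th coordinate, $\phi_j\circ\Psi=(\gamma_j'/\gamma_j)\phi_j$, and so
\begin{equation}\label{iterate}
\Psi^\ell(y)_j=\gamma_j+\frac{\gamma_j'-\gamma_j}{1-\Lambda_j\phi_j(y_j)},\qquad\text{where}\quad\Lambda_j=(\gamma_j'/\gamma_j)^\ell.
\end{equation}
Here $\frac12\le\gamma_j'-\gamma_j\le2$ and $\delta^{-4}\le\Lambda_j\le2^{O(L^6)}$. Choose $t\in\R^n$ with
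\[
|t-(1-c-n\gamma)|\le\delta/4\qquad\text{and}\qquad\delta/4\le|t_j|\le1/\delta\quad\text{for all }j.
\]

Fix $i$, and let $\beta^{(i)}$ be the value given by Lemma \ref{one}. Define a real number $v_i$ by
\[
1-\Lambda_i\phi_i(v_i)=(\gamma_i'-\gamma_i)/t_i.
\]
Then $|\phi_i(v_i)|\le9\delta^3$, so $|v_i-\gamma_i'|\le\delta^2$. For $j\neq i$, let $v_j=\beta^{(i)}_j+c_j\pm\delta/2$, with the sign chosen so that $|v_j-\gamma_j'|\geq\delta/2$. Thus $|v-\beta^{(i)}-c|\le\delta/2$. By Lemma \ref{basic}(b), there is $\alpha\in2^{-2L^7}\cO$ with $|\alpha-v|\le2^{-L^7}$. Its height is $O(L^{13})$, so Proposition \ref{ball} applies to $\alpha-\beta^{(i)}$. We can therefore turn the value $\beta^{(i)}$ into $\alpha$ with a moderate number of extra vertices.

We claim that
\begin{equation}\label{spike}
|\Psi^\ell(\alpha)_i-\gamma_i-t_i|\le\delta^2,\qquad|\Psi^\ell(\alpha)_j-\gamma_j|\le\delta^2\quad(j\neq i).
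\end{equation}
By construction, $\Psi^\ell(v)_i=\gamma_i+t_i$, and the corresponding denominator in (\ref{iterate}) has absolute value at least $\delta/2$. Replacing $v_i$ by $\alpha_i$ changes that denominator by at most $2^{O(L^6)-L^7}$, which gives the first bound. For $j\neq i$, we have $|\alpha_j-\gamma_j'|\geq\delta/4$. Hence $|\phi_j(\alpha_j)|\geq\delta/9$ (possibly $\infty$), and (\ref{iterate}) gives the second bound.

Adding a root, then $k$ isolated vertices, then another root transforms $g_F$ into $1/(x-k-1/(1-g_F))$. At $x=\zeta$ this is the M\"obius map $\Psi^2$. As these are identities of rational functions, an infinite intermediate value is harmless. So $\Psi^\ell(\alpha)$ is the value of a tree with $(k+2)\ell/2$ further vertices. Its height is $O(L^{14})$ by (\ref{htpsi}).

Take the union of these trees over $1\le i\le n$, and let $\beta$ be its value. By (\ref{spike}), $|\beta-n\gamma-t|\le n\delta^2$, whence $|1-\beta-c|\le\delta$. Moreover $\hgt(1-\beta)=O(L^{15})\le N$. The total size is at most
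\[
\sum_{i=1}^n\Big(\frac32\zeta_i+L^{O(1)}\big(\zeta_i^{1/2}+\zeta_i^{-1/2}\big)\Big)\le\frac32\Tr(\lambda^2)+L^{O(1)}\Big(R+\frac1r\Big).
\]
This proves Proposition \ref{approx}, and with it the upper bound in Theorem \ref{th}. \qed

\section{Proof of the lower bounds}\label{lower}

Let $T$ be a tree with $e$ edges and with eigenvalue $\lambda$. All the numbers $\sqrt{\zeta_i}$ are then eigenvalues of $T$. The squares of the positive eigenvalues add up to $e$, so $e\geq\Tr(\lambda^2)$.

Next, let $m_j$ be the number of matchings of $T$ with $j$ edges, and let $q$ be the size of a maximum matching. The characteristic polynomial of $T$ is $\sum_j(-1)^jm_j\mu^{e+1-2j}$. Summing over the positive eigenvalues $\mu$, we get
\[
\frac1{r^2}\le\sum_{\mu>0}\frac1{\mu^2}=\frac{m_{q-1}}{m_q}.
\]
A matching with $q-1$ edges has an augmenting path, whose two ends lie in different colour classes. Since $T$ is a tree, the matching can be recovered from these two ends and the augmented matching. Hence $m_{q-1}\le m_q(e+1)^2/4$, and $e+1\geq2/r$.

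It remains to show that $\frac32$ is optimal. Let $\zeta=\lambda^2$ be the larger root of $x^2-mx+1$, where $m\to\infty$. Then $n=2$, $\Tr(\lambda^2)=m$ and $R=1/r\sim\sqrt m$, so the second term of the upper bound is $o(m)$ for any $C$. It suffices to prove that $e\geq(\frac32-o(1))m$, and we may assume that $e\le\frac32m$.

Root $T$ at a centroid, so that its branches $T_1,\ldots,T_d$ have $e_1,\ldots,e_d\le e/2$ edges. The squared eigenvalues of $T_j$ lie in $[0,e_j]$, and $e_j<\zeta$. So $\lambda$ is not an eigenvalue of any branch, $g_T$ has a pole at $\zeta$, and (\ref{rec}) gives $\sum_jg_{T_j}(\zeta)=1$. Since $1/\zeta\le g_{T_j}(\zeta)\le1/(\zeta-e_j)$, it follows that
\[
0\le\zeta-d\le\sum_{j=1}^d\frac{e_j}{\zeta-e_j}.
\]
The right-hand side is $O(1)$, so $d=m-O(1)$, and $E:=\sum_je_j=e-d$ is at most $m/2+O(1)$. Also $d\le m-1$, because $\zeta<m$. As $\zeta=m-o(1)$, we obtain
\[
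1-o(1)\le\zeta-d\le\frac{E}{\zeta-E}.
\]
Thus $E\geq(\frac12-o(1))m$, and $e=d+E\geq(\frac32-o(1))m$. The proof of Theorem \ref{th} is complete. \qed

\begin{thebibliography}{9}

\bibitem{hoffman} A. J. Hoffman, Eigenvalues of graphs, in: Studies in Graph Theory, Part II, Math. Assoc. Amer., 1975, pp. 225--245.

\bibitem{estes} D. R. Estes, Eigenvalues of symmetric integer matrices, J. Number Theory 42 (1992) 292--296.

\bibitem{bass} H. Bass, D. R. Estes, R. M. Guralnick, Eigenvalues of symmetric matrices and graphs, J. Algebra 168 (1994) 536--567.

\bibitem{salez} J. Salez, Every totally real algebraic integer is a tree eigenvalue, J. Combin. Theory Ser. B 111 (2015) 249--256.

\bibitem{lsg} X. Li, W. So, I. Gutman, Constructions of graphs and trees with partially prescribed spectrum, arXiv:1611.01938.

\bibitem{atoms} J. Salez, Spectral atoms of unimodular random trees, J. Eur. Math. Soc. 22 (2020) 345--363.

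\bibitem{godsil} C. D. Godsil, Inverses of trees, Combinatorica 5 (1985) 33--39.

\bibitem{bggs} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, D. \v{S}tefankovi\v{c}, The complexity of approximating the matching polynomial in the complex plane, arXiv:1807.04930.

\end{thebibliography}

\end{document}
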